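# Power-law screening from a Chern-Simons-like coupling in an external magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the static potential for a massive photon coupled to a second massive vector field by a Chern-Simons-like term, for arbitrary masses and to all orders in an external magnetic field $H$. Earlier treatments dropped the background vector potential and found isotropic Yukawa screening. We show that screening is exponential when the vector potential is bounded, and we find the best rate that such a bound guarantees. In a uniform field the screening is instead algebraic. For a charge on the symmetry axis, the potential falls as $L^{-4\nu-3}$ along the field and as $L^{-2\nu-3}\sin^{2\nu}\theta$ at an oblique angle $\theta$, where $\nu(\nu+1)=2+(m_\gamma m_B/\kappa H)^2$. The amplitude is obtained in closed form and never vanishes. Neither confinement nor a linear instability occurs at any field strength.

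*Keywords:* static potential, screening, Chern-Simons-like coupling

## I. INTRODUCTION

Light, weakly coupled bosons occur in many extensions of the Standard Model, the usual examples being axion-like particles and additional $U(1)$ vector fields. An external magnetic field can mix them with the photon. This changes both the propagation of light and the force between charges at rest.

For axions the static force has been studied repeatedly. A Yukawa plus linear potential was reported in Ref. [1]. Villalba-Chávez, Shabad and Müller [2] later kept the directional dependence of the polarization tensor and obtained an anisotropic modification of the Coulomb law.

Antoniadis, Boyarsky and Ruchayskiy [3,4] proposed an alternative in which a massive vector field couples to the photon through a Chern-Simons-like term. Its static potential in a constant magnetic field was computed by Gaete, Helayël-Neto and Spallucci [5] and revisited by Gaete [6]. Both papers find a sum of two isotropic Yukawa terms and conclude that the theory is in an exactly screening phase. To our knowledge these remain the only calculations of this potential. They assume $m_B\gg m_\gamma$, impose an upper limit on the field, discard the anisotropic terms, and neglect $\kappa^2\bar{\mathbf A}^2$ against $m_B^2$, where $\bar{\mathbf A}$ is the background vector potential.

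The last step matters most. For a massive photon $\bar{\mathbf A}$ is observable [7], and in a uniform field it grows without bound. Terms containing $\bar{\mathbf A}$ are absent from the propagator of Ref. [3]. They appear in Ref. [4], where they are argued to be small for light propagation. A constant $\bar{\mathbf A}$ gives a two-field version of the Carroll-Field-Jackiw term [8], whose one-field Proca electrostatics was treated in Ref. [9].

Here we keep every term of the quadratic action. We first prove stability, the absence of confinement, and exponential screening for bounded $\bar{\mathbf A}$, using the weighted-energy method of Combes, Thomas and Agmon [10]. We then show that the Yukawa form fails in a uniform field, even for a heavy $B$ field and a weak background. Finally, for the axially symmetric background, we derive an exact representation of the potential and its long-distance law, Eqs. (2.35) and (2.36), for all values of the parameters.

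## II. INTERACTION ENERGY

The model is defined by [3–5]

$$
\mathcal L=-\tfrac14F_{\mu\nu}^2(A)-\tfrac14F_{\mu\nu}^2(B)+\tfrac12m_\gamma^2A_\mu^2+\tfrac12m_B^2B_\mu^2-\tfrac{\kappa}{2}\varepsilon^{\mu\nu\lambda\rho}A_\mu B_\nu F_{\lambda\rho}(A),
\tag{2.1}
$$

with $m_\gamma,m_B,\kappa>0$. The sign of the last term can be reversed by $B_\mu\to-B_\mu$.

Let $\bar{\mathbf A}$ be a smooth static potential of at most linear growth, with $\mathbf H=\nabla\times\bar{\mathbf A}$ and $\bar{\mathbf A}\cdot\mathbf H=0$. Together with $A^0=B^\mu=0$, it solves the field equations in the presence of the fixed current $\nabla\times\mathbf H+m_\gamma^2\bar{\mathbf A}$. We write $A^\mu=(\phi,\bar{\mathbf A}+\mathbf a)$ and $B^\mu=(b_0,\mathbf b)$, and add a static charge density $\rho$.

As in Refs. [5,6], we work to second order in the fluctuations. The terms that supplement the two free Proca Lagrangians are then

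$$
\kappa\,\mathbf b\cdot(\phi\mathbf H+\mathbf e\times\bar{\mathbf A})-\kappa\,b_0(\mathbf a\cdot\mathbf H+\bar{\mathbf A}\cdot\nabla\times\mathbf a)-\rho\phi ,
\tag{2.2}
$$

where $\mathbf e=-\nabla\phi-\dot{\mathbf a}$. We make no further approximation.

The canonical momenta are $\boldsymbol\Pi=-\mathbf e-\kappa\bar{\mathbf A}\times\mathbf b$ and $\boldsymbol\Pi_B=\nabla b_0+\dot{\mathbf b}$. The secondary constraints read

$$
m_\gamma^2\phi=\rho+\nabla\cdot\boldsymbol\Pi-\kappa\mathbf H\cdot\mathbf b,\qquad
m_B^2b_0=\nabla\cdot\boldsymbol\Pi_B+\kappa(\mathbf a\cdot\mathbf H+\bar{\mathbf A}\cdot\nabla\times\mathbf a).
$$

When they hold, the Hamiltonian equals

$$
\mathcal E=\tfrac12\int d^3x\left[\mathbf e^2+\boldsymbol\Pi_B^2+(\nabla\times\mathbf a)^2+(\nabla\times\mathbf b)^2+m_\gamma^2(\phi^2+\mathbf a^2)+m_B^2(b_0^2+\mathbf b^2)\right].
\tag{2.3}
$$

This conserved energy is positive, so the background is linearly stable for every field strength.

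For static fields the pair $(b_0,\mathbf a)$ decouples and has no source, so we set it to zero. The remaining equations are

$$
(-\nabla^2+m_\gamma^2)\phi+\kappa K^\dagger\mathbf b=\rho,\qquad
(\nabla\times\nabla\times{}+m_B^2)\,\mathbf b=\kappa K\phi ,
\tag{2.4}
$$

where

$$
K\phi=\phi\mathbf H+\bar{\mathbf A}\times\nabla\phi=2\phi\mathbf H-\nabla\times(\phi\bar{\mathbf A}),\qquad
K^\dagger\mathbf b=2\mathbf H\cdot\mathbf b-\bar{\mathbf A}\cdot\nabla\times\mathbf b .
\tag{2.5}
$$

Eliminating $\mathbf b$ gives

$$
\left[-\nabla^2+m_\gamma^2+\kappa^2K_i^\dagger\,\frac{\delta_{ij}-\partial_i\partial_j/m_B^2}{m_B^2-\nabla^2}\,K_j\right]\phi=\rho .
\tag{2.6}
$$

*General bounds.* Consider a finite-energy solution with square-integrable $\rho$, and let $\zeta$ be a weight function. Multiply the two equations (2.4) by $\zeta^2\phi$ and $\zeta^2\mathbf b$, add them and integrate. Since $K(\zeta^2\phi)=\zeta^2K\phi+2\zeta\phi\,\bar{\mathbf A}\times\nabla\zeta$, the field $\mathbf H$ cancels:

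$$
\begin{aligned}
&\int\left[|\nabla(\zeta\phi)|^2+|\nabla\times(\zeta\mathbf b)|^2+\zeta^2(m_\gamma^2\phi^2+m_B^2\mathbf b^2)\right]\\
&\quad=\int\left[\zeta^2\rho\phi+|\nabla\zeta|^2\phi^2+|\nabla\zeta\times\mathbf b|^2-2\kappa\zeta\phi\,\mathbf b\cdot(\bar{\mathbf A}\times\nabla\zeta)\right].
\end{aligned}
\tag{2.7}
$$

First take $\zeta=\zeta_R$, a smooth cutoff falling from 1 to 0 between radii $R$ and $2R$. The product $|\bar{\mathbf A}||\nabla\zeta_R|$ is bounded, so the last three terms vanish as $R\to\infty$. Hence $2\mathcal E=\int\rho\phi$, and the solution is unique. The Cauchy-Schwarz inequality then gives

$$
0\le\mathcal E\le\tfrac12\int\rho\,(m_\gamma^2-\nabla^2)^{-1}\rho .
\tag{2.8}
$$

The energy never exceeds its free Proca value, which excludes confinement.

Existence follows from the Lax-Milgram lemma for the truncated background $\zeta_R\bar{\mathbf A}$, followed by the weak limit $R\to\infty$ allowed by (2.8). Thus an infinite background is the limit of large finite magnets. The interaction energy of two sources is $V=\int\rho_2\phi_1$.

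Now suppose that $|\bar{\mathbf A}|\le A_{\max}$ and that the supports of $\rho_1$ and $\rho_2$ are a distance $L$ apart. Choose $\zeta=\exp[m\min(l,L)]$, where $l$ is the distance to the support of $\rho_1$. With $X=\|\zeta\phi_1\|$ and $Y=\|\zeta\mathbf b_1\|$ in the $L^2$ norm, Eq. (2.7) implies

$$
(m_\gamma^2-m^2)X^2+(m_B^2-m^2)Y^2-2\kappa A_{\max}mXY\le\|\rho_1\|X .
$$

Minimizing over $Y$, we obtain

$$
|V|\le\frac{\|\rho_1\|\,\|\rho_2\|\;e^{-mL}}{m_\gamma^2-m^2-\kappa^2A_{\max}^2m^2/(m_B^2-m^2)}
\qquad(0<m<m_*),
\tag{2.9}
$$

where $m_*$ is the first zero of the denominator:

$$
m_*=\tfrac12\left[\sqrt{(m_B+m_\gamma)^2+\kappa^2A_{\max}^2}-\sqrt{(m_B-m_\gamma)^2+\kappa^2A_{\max}^2}\,\right].
\tag{2.10}
$$

No larger rate holds for all such backgrounds. Indeed, for constant $\bar{\mathbf A}$ the operator (2.6) becomes $\mathbf k^2+m_\gamma^2+\kappa^2(\bar{\mathbf A}\times\mathbf k)^2/(\mathbf k^2+m_B^2)$. This vanishes at $\mathbf k=im_*\hat{\mathbf n}$ for $\hat{\mathbf n}\perp\bar{\mathbf A}$.

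*Uniform field.* Let $\mathbf H=H\hat{\mathbf z}$ with $H>0$. Any divergence-free potential that is linear in the coordinates and perpendicular to $\mathbf H$ can be rotated into

$$
\bar{\mathbf A}=\tfrac12H\big(-(2-\tau)y,\ \tau x,\ 0\big),\qquad\tau\ge1 .
\tag{2.11}
$$

The value $\tau=1$ describes the interior of a wide solenoid, and $\tau=2$ the region between two current sheets. We define

$$
\lambda=\kappa H,\qquad \mu=\frac{\kappa H}{m_B},\qquad
\nu=\frac12\left[\sqrt{9+\frac{4m_\gamma^2}{\mu^2}}-1\right]>1 .
\tag{2.12}
$$

In momentum space the equations close on the line $k_y=k_z=0$. Put $s=k_x^2$, and let $f(s)$, $g(s)$ and $\psi(s)$ be the even parts of the transforms of $\phi$, $b_z$ and $\rho$ on this line. Then (2.4) becomes

$$
\lambda(2f+\tau sf')=(s+m_B^2)g,\qquad (s+m_\gamma^2)f+\lambda(g-\tau sg')=\psi .
\tag{2.13}
$$

Eliminating $g$ gives an equation $\mathcal D_0f=\psi$, where $\mathcal D_0$ is formally symmetric for the measure $s^{1/\tau-1}ds$.

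The homogeneous system can be solved exactly. Set $\eta=(m_B^2+m_\gamma^2)/2\lambda$, $\delta=(m_B^2-m_\gamma^2)/2\lambda$ and $F_\pm=f\pm g$. Then

$$
\begin{aligned}
\tau sF_+'&=(s/\lambda+\eta-\tfrac12)F_+-(\delta+\tfrac32)F_-,\\
\tau sF_-'&=(\delta-\tfrac32)F_+-(s/\lambda+\eta+\tfrac12)F_- .
\end{aligned}
$$

Introduce

$$
n=\frac{\eta-\nu-\frac12}{\tau},\qquad c=\frac{\delta+\frac32}{\tau},\qquad\sigma=\frac{2\nu+1}{\tau},
\tag{2.14}
$$

which satisfy $n(n+\sigma)=c(c-3/\tau)$ by (2.12). Tricomi's function $U_a=U(a,1-\sigma,\xi)$ obeys [11]

$$
\xi U_a'=-aU_a+a(a+\sigma)U_{a+1},\qquad \xi U_{a+1}'=(a+\sigma+\xi)U_{a+1}-U_a .
$$

These relations show that the solution decaying at infinity is

$$
(F_-,F_+)=s^{-(\nu+1)/\tau}e^{-\xi/2}\,(U_n,\ cU_{n+1}),\qquad \xi=2s/\tau\lambda .
$$

By the Laplace integral for $U$, the corresponding $f$ is proportional to

$$
u_0(s)=s^{-(\nu+1)/\tau}\,\omega(s),\qquad
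\omega(s)=\int_0^1dt\,\varpi(t)\,e^{-s\Lambda},\qquad \Lambda=\frac{1+t}{\tau\lambda(1-t)},
\tag{2.15}
$$

with

$$
\varpi(t)=\frac{(1-t)^{\sigma-1}}{Z}\left[\frac{t^{n-1}}{\Gamma(n)}+\frac{c\,t^{n}}{\Gamma(n+1)}\right],\qquad
Z=\frac{(n+\sigma+c)\,\Gamma(\sigma)}{\Gamma(n+\sigma+1)} .
\tag{2.16}
$$

For $n\le0$ the integral is continued analytically in $n$. We have $Z>0$, because $n+\sigma>0$ and $\tau(n+\sigma+c)=m_B^2/\lambda+\nu+2$. The normalization is $\omega(0)=1$, and $\omega$ has a Taylor expansion at $s=0$ with remainder $O(s^a)$ for every $a<\sigma$.

Write $\hat\nu=\nu/\tau$. Since $\hat\nu<\sigma$, we may define, for smooth $\psi$ of polynomial growth,

$$
\mathcal N[\psi]=-\frac{\sin\pi\hat\nu}{\pi}\ \mathrm{f.p.}\!\int_0^\infty ds\,s^{-\hat\nu-1}\omega(s)\psi(s).
\tag{2.17}
$$

Here f.p. is Hadamard's finite part. For integer $\hat\nu$ we take the limiting value $(-1)^{\hat\nu}(\omega\psi)^{(\hat\nu)}(0)/\hat\nu!$ [12]. This functional satisfies

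$$
\mathcal N[\mathcal D_0f]=0
\tag{2.18}
$$

whenever $f$ is smooth on $[0,\infty)$ with polynomially bounded derivatives. To see this, integrate by parts on $[s_1,\infty)$ and use $\mathcal D_0u_0=0$. The boundary term is $s_1^{-\hat\nu}$ times a polynomial in $s_1$, plus a term that vanishes as $s_1\to0$. It has no finite part for noninteger $\hat\nu$, and the integer case follows by continuity.

A unit point charge at $(x_0,y_0,z_0)$ has $\psi=\cos(x_0\sqrt s)$. Termwise integration and Kummer's transformation give

$$
\mathcal N[\cos(x_0\sqrt s)]=\frac1{\Gamma(1+\hat\nu)}\int_0^1dt\,\varpi\,\Lambda^{\hat\nu}\,e^{-x_0^2/4\Lambda}\,{}_1F_1\!\left(\hat\nu+\tfrac12;\tfrac12;\frac{x_0^2}{4\Lambda}\right).
\tag{2.19}
$$

If $m_B^2>m_\gamma^2+3\kappa H$, then $n$ and $c$ are positive, and so is (2.19). If $\phi$ decayed faster than every power, $f$ would be smooth and (2.18) would force (2.19) to vanish. In this heavy-$B$ regime, therefore, *a point charge is not exponentially screened, whatever its position and whichever potential (2.11) produces the field.*

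*Exact potential.* From now on we take $\tau=1$, with no restriction on the masses or on $H$. We use cylindrical coordinates $(r,\varphi,z)$ and place $q$ at the origin and $-q$ at $(r,z)$.

For an axially symmetric source, $\nabla\times\mathbf b$ is azimuthal. Define $\chi$ by $m_B\chi\hat{\boldsymbol\varphi}=\nabla\times\mathbf b+\kappa\phi\bar{\mathbf A}$. The second equation (2.4) becomes $m_B\mathbf b=2\mu\phi\hat{\mathbf z}-\nabla\times(\chi\hat{\boldsymbol\varphi})$, and the system is equivalent to

$$
(-\partial_z^2+T)(\phi,\chi)=(\rho,0).
$$

Here $T$ is the self-adjoint operator with quadratic form

$$
\int d^2x\left[(\partial_r\phi)^2+m_\gamma^2\phi^2+m_B^2\left(\chi-\tfrac12\mu r\phi\right)^2+\left(\tfrac1r\partial_r(r\chi)-2\mu\phi\right)^2\right].
\tag{2.20}
$$

The operator $T$ is nonnegative and has no zero eigenvector. The spectral theorem gives

$$
V=-q^2\int_0^\infty d\Omega_r(E)\,\frac{e^{-\sqrt E|z|}}{2\sqrt E},
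\tag{2.21}
$$

where $d\Omega_r$ is the $\phi\phi$ element of the spectral measure of $T$ between radii $r$ and $0$. Since $d\Omega_0\ge0$, two opposite charges on the axis attract at every distance.

The value $\phi(r)$ is bounded by a constant times $\|(T+1)(\phi,\chi)\|$. At $r=0$ this follows from elliptic regularity, and uniformly for $r\ge1$ from the radial Sobolev inequality. Hence $\int|d\Omega_r|/(1+E)^2$ is uniformly bounded for these $r$. For any $E_0>0$, the region $E>E_0$ then contributes only $O(e^{-\sqrt{E_0}|z|})$ to (2.21) at large $|z|$.

To compute the measure, let $f(s)$ be the transform of $\phi$, now with $s=\mathbf k_\perp^2$, $k_z=p$ and $\epsilon=p^2$. The transform of $K\phi$ is $H[(2f+sf')\hat{\mathbf z}-pf'\mathbf k_\perp]$, and its scalar product with $\mathbf k$ is $2Hpf$. The $\kappa^2$ term of (2.6) therefore has the quadratic form

$$
\lambda^2\int_0^\infty\frac{ds}{D}\left[(2f+sf')^2+\epsilon sf'^2+\frac{4\epsilon}{m_B^2}f^2\right],\qquad D=s+\epsilon+m_B^2 .
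$$

Thus (2.6) reduces to the ordinary differential equation

$$
\mathcal D_\epsilon f\equiv-(\mathcal Pf')'+Wf=\psi,
\tag{2.22}
$$

$$
\mathcal P=\frac{\lambda^2s(s+\epsilon)}{D},\qquad
W=s+\epsilon+m_\gamma^2+\frac{2\mu^2(\epsilon+m_B^2)(2D-m_B^2)}{D^2}.
$$

At $\epsilon=0$ this is the operator $\mathcal D_0$ above.

Let $v$ be the homogeneous solution regular at $s=0$, with $v(0)=1$. The other solution there is logarithmic and would produce a delta function in $\mathbf k_\perp$. Let $u$ be the homogeneous solution that decays at infinity, as $e^{-s/\lambda}$ times a power. We may choose it analytic in $\epsilon$ [13], real for real $\epsilon$ and large $s$, and equal to $u_0$ at $\epsilon=0$. The Green function is

$$
G_\epsilon(s,s')=\frac{v(s_<)\,u(s_>)}{w},\qquad w=\mathcal P\,(v'u-vu').
$$

The potential at all distances is then

$$
V=-\frac{q^2}{8\pi^2}\int_{-\infty}^{\infty}dp\,e^{ipz}\int_0^\infty\!\!\int_0^\infty ds\,ds'\,J_0(r\sqrt s)\,G_{p^2}(s,s').
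\tag{2.23}
$$

Point charges are understood as limits of Gaussian ones.

We now continue to $\epsilon=-E-i0$, with $E$ small and positive. The singular point $s=E$ enters the integration range. Let $y_0$ be the solution analytic there, with $y_0(E)=1$. Let $y_1=y_0\ln|s-E|+\cdots$ be a second real solution, the dots denoting a function analytic at $E$. Write

$$
v=\alpha_1y_1+\alpha_0y_0\quad(s<E),\qquad u=\beta_1y_1+\beta_0y_0\quad(s>E).
$$

On crossing $s=E$, the function $v$ acquires the term $i\pi\alpha_1y_0$ and $u$ acquires $-i\pi\beta_1y_0$. Since $\mathcal P'(E)=\mu^2E$, we find

$$
w=\mu^2E\,(\alpha_1\beta_0-\alpha_0\beta_1-i\pi\alpha_1\beta_1).
$$

Equation (2.29) below shows that $w\ne0$ for small $E$. For each ordering of $s$, $s'$ and $E$, substitution gives

$$
\frac1\pi\,\mathrm{Im}\,G=\frac{\mu^2E}{|w|^2}\Psi(s)\Psi(s'),\qquad
\Psi=\begin{cases}-\beta_1v,&s<E,\\-\alpha_1u,&s>E.\end{cases}
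\tag{2.24}
$$

With the notation $\langle\psi\rangle=\int_0^\infty\Psi\psi\,ds$, Stieltjes inversion yields

$$
\frac{d\Omega_r}{dE}=\frac{\mu^2E}{4\pi|w|^2}\,\langle1\rangle\,\langle J_0(r\sqrt s)\rangle .
\tag{2.25}
$$

The Gaussian profiles can be removed here because $\Psi$ is integrable.

*Behaviour at threshold.* We need each factor of (2.25) as $E\to0$. Below, $C$ denotes constants independent of $E$, and $d_\nu=\Gamma(2\nu+2)/\Gamma(\nu+1)^2$. The substitution $f=F\sqrt D/m_B$ turns the homogeneous equation into

$$
\big(s(s-E)F'\big)'=\big[\nu(\nu+1)+\Delta(s,E)\big]F .
\tag{2.26}
$$

The function $\Delta$ is analytic and vanishes at $s=E=0$, so $|\Delta|\le C(s+E)$ on a fixed interval $[0,s_0]$.

In the variable $\xi=s/E$, this is Legendre's equation with an analytic $O(E)$ perturbation that leaves the exponents at $\xi=0,1$ unchanged. On bounded ranges of $\xi$, therefore,

$$
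v=P_\nu(1-2\xi)+O\big(E+E|\ln|1-\xi||\big),\qquad \alpha_1=\frac{\sin\pi\nu}{\pi}+O(E).
\tag{2.27}
$$

For $u$ we need an estimate valid on all of $(E,s_0]$. Write

$$
u=\frac{\sqrt D}{m_B}\,Q\,h,\qquad Q(s)=2d_\nu E^{-\nu-1}Q_\nu(2s/E-1),
\tag{2.28}
$$

where $Q\to s^{-\nu-1}$ at fixed $s$. Then $(s(s-E)Q^2h')'=\Delta Q^2h$, and $h(s_0)$ and $h'(s_0)$ have finite limits. Integrate this equation from $s$ to $s_0$. The boundary term is bounded by a multiple of $\int_{s_0}^\infty s'Q^2ds'$, which has a positive limit. Hence

$$
|h'(s)|\le C\,S(s/E)\Big(1+\max_{[s,s_0]}|h|\Big),\qquad
S(\xi)=\frac{\int_\xi^\infty\xi'Q_\nu^2(2\xi'-1)\,d\xi'}{\xi(\xi-1)Q_\nu^2(2\xi-1)} .
$$

The function $S$ tends to $1/2\nu$ at infinity. At $\xi=1$ it has an integrable singularity proportional to $1/[(\xi-1)\ln^2(\xi-1)]$. Thus $\int_E^sS(s'/E)\,ds'\le Cs$, and Gronwall's inequality gives $|h|\le C$ and $|h(s)-h(E)|\le Cs$.

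At fixed $s$, $h$ tends to $\omega(s)(1+s/m_B^2)^{-1/2}$. Letting $E\to0$ and then $s\to0$ shows that $h(E)\to1$. Since $Q_\nu(x)\sim-\frac12\ln(x-1)$ at $x=1$, we get $\beta_1\sim-d_\nu E^{-\nu-1}$.

We evaluate $w$ at $s=2E$, using the identities [11]

$$
P_\nu(-x)=e^{\pm i\pi\nu}P_\nu(x)-\tfrac2\pi\sin(\pi\nu)\,Q_\nu(x),\qquad (x^2-1)(P_\nu'Q_\nu-P_\nu Q_\nu')=1 .
$$

The result is

$$
|w|\sim\mu^2d_\nu E^{-\nu}.
\tag{2.29}
$$

The same estimates show that $E^{\nu+1}\Psi(E\xi)/d_\nu$ converges in $L^1(0,\infty)$. Its limit is $P_\nu(1-2\xi)$ for $\xi<1$ and $-\frac2\pi\sin(\pi\nu)\,Q_\nu(2\xi-1)$ for $\xi>1$. This function is the discontinuous Weber-Schafheitlin integral $\int_0^\infty J_{2\nu+1}(t)J_0(t\sqrt\xi)\,dt$ [14]. Hankel inversion gives, uniformly in $r$,

$$
\langle J_0(r\sqrt s)\rangle=d_\nu E^{-\nu}\left[\frac{2J_{2\nu+1}(r\sqrt E)}{r\sqrt E}+o(1)\right].
\tag{2.30}
$$

The leading term vanishes at $r=0$, so $\langle1\rangle$ needs a separate argument. We prove in three steps that

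$$
\langle1\rangle\to\mathcal N[1].
\tag{2.31}
$$

Let $N$ be the integer part of $\nu$.

(i) Suppose $|\psi_E|\le Cs^{N+1}$ and $\psi_E\to\psi_0$ pointwise, with $\psi_0$ smooth. The region $s<2E$ contributes $O(E^{N+1-\nu})$ to $\langle\psi_E\rangle$. For $s>2E$ we have $|\Psi|\le Cs^{-\nu-1}e^{-s/2\lambda}$ and $\Psi\to-u_0\sin(\pi\nu)/\pi$. Dominated convergence gives $\langle\psi_E\rangle\to\mathcal N[\psi_0]$.

(ii) If $\nu$ is an integer, then $\alpha_1=O(E)$, and the region $s>E$ contributes $O(E|\ln E|)$ to $\langle s^\nu\rangle$. Hence

$$
\langle s^\nu\rangle\to d_\nu\int_0^1\xi^\nu P_\nu(1-2\xi)\,d\xi=(-1)^\nu=\mathcal N[s^\nu].
$$

(iii) At $s=E$, $\mathcal P\Psi$ vanishes and $\mathcal P\Psi'$ is continuous. Integration by parts therefore gives $\langle\mathcal D_{-E}\,s^j\rangle=0$. For each integer $0\le j<\nu$, split $\mathcal D_{-E}\,s^j$ into its Taylor polynomial of degree $N$ and a remainder. This gives a linear system for the moments $\langle s^j\rangle$ with $j<\nu$, whose inhomogeneous terms converge by (i) and (ii). Its matrix tends to a triangular one with nonzero diagonal entries $\mu^2[\nu(\nu+1)-j(j+1)]$. By (2.18), the numbers $\mathcal N[s^j]$ solve the limiting system. This proves (2.31).

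*The amplitude.* Define $\ell^{2\nu}=\Gamma(\nu+1)^2\mathcal N[1]$. At $x_0=0$ and $\tau=1$, Eq. (2.19) reduces to the beta integrals $I_n=\int_0^1t^{n-1}(1-t^2)^\nu dt/\Gamma(n)$. Explicitly,

$$
\ell^{2\nu}=\frac{\Gamma(\nu+1)\,\Gamma(n+2\nu+2)}{\lambda^\nu\,\Gamma(2\nu+1)}\;\frac{I_n+cI_{n+1}}{n+2\nu+1+c},
\tag{2.32}
$$

$$
I_n=\frac{2^{-n}\sqrt\pi\,\Gamma(\nu+1)}{\Gamma(\frac{n+1}2)\,\Gamma(\frac n2+\nu+1)} .
\tag{2.33}
$$

We must check that $I_n+cI_{n+1}>0$ for all parameters. From $(\nu+\frac12)^2\le\eta^2+\frac94$ we get $n>-\frac32$, so $I_{n+1}>0$. Let $\gamma(x)=\Gamma(x+\frac12)/\Gamma(x)$. This function increases for $x>0$, and $\gamma(x)\gamma(x+\frac12)=x$, so $\gamma(x+\frac12)>\sqrt x$. We also have

$$
\frac{I_n}{I_{n+1}}=2\gamma\!\left(\tfrac{n+1}2\right)\gamma\!\left(\tfrac n2+\nu+1\right),\qquad n(n+2\nu+1)=c(c-3).
\tag{2.34}
$$

There are three cases.

(a) If $c\ge0$ and $n\ge-1$, both terms are nonnegative. They cannot both vanish, because $c=0$ implies $n=0$.

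(b) If $c<0$, then $n>0$ and $I_n/I_{n+1}>\sqrt{n(n+2\nu+1)}>|c|$.

(c) If $-\frac32<n<-1$, then $c(3-c)=|n|(n+2\nu+1)\ge|n|(3-|n|)$. This gives $|n|\le c<3$, and hence $c\ge|n|(n+2\nu+1)/(n+3)$. The ratio $I_{n+1}/I_{n+2}$ increases with $\nu$, so it is at least its value $(n+2)(n+4)/(n+3)$ at $\nu=1$. Using $I_n=(n+1)(n+2\nu+2)I_{n+2}$, we find

$$
\frac{cI_{n+1}}{|I_n|}\ge\frac{|n|}{|n+1|}\,\frac{n+2\nu+1}{n+2\nu+2}\,\frac{(n+2)(n+4)}{(n+3)^2}\ge\frac{|n|(n+2)}{|n+1|(n+3)}>1 .
$$

The last inequality is equivalent to $2n+3>0$. Thus $\ell$ is always a positive length.

*Long-distance law.* Equations (2.25) and (2.29)–(2.31) give

$$
\frac{d\Omega_0}{dE}\sim\frac{\ell^{4\nu}E^{2\nu+1}}{4\pi\mu^2\,\Gamma(2\nu+2)^2},\qquad
\frac{d\Omega_r}{dE}=\frac{\ell^{2\nu}E^{\nu+1}}{4\pi\mu^2\,\Gamma(2\nu+2)}\left[\frac{2J_{2\nu+1}(r\sqrt E)}{r\sqrt E}+o(1)\right].
$$

The screening masses $\sqrt E$ thus form a continuum that extends down to zero.

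Put $r=L\sin\theta$ and $|z|=L\cos\theta$ in (2.21), and rescale $E$ by $L^{-2}$. The limit $L\to\infty$ follows from dominated convergence and the integral [14]

$$
\int_0^\infty dt\,t^{a}J_a(rt)\,e^{-t|z|}=\frac{\Gamma(2a+1)}{\Gamma(a+1)}\,\frac{(r/2)^a}{L^{2a+1}} .
$$

For all $m_\gamma,m_B,\kappa H>0$, the potential between opposite charges on the axis is therefore

$$
\boxed{\;V\sim-\frac{q^2}{4\pi}\,\frac{\Gamma(4\nu+3)}{\Gamma(2\nu+2)^2}\,\frac{\ell^{4\nu}}{\mu^2L^{4\nu+3}}\;}\qquad(\theta=0),
\tag{2.35}
$$

while at any fixed oblique angle

$$
\boxed{\;V\sim-\frac{q^2}{4\pi}\,\frac{\Gamma(4\nu+3)}{\Gamma(2\nu+2)^2}\,\frac{(\frac12\ell\sin\theta)^{2\nu}}{\mu^2L^{2\nu+3}}\;}\qquad(0<\theta<\tfrac\pi2).
\tag{2.36}
$$

Here $\mu$ and $\nu$ are given by (2.12), and $\ell$ by (2.32). Both fields in (2.1) are massive, yet the interaction has a power-law tail whose exponent varies continuously with $H$. The exponent diverges as $H\to0$, which is consistent with the return of Proca screening.

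For $m_\gamma\to0$ we have $\nu\to1$, $c\to n+3$ and $\ell^2\to1/(2\mu^2)$. The two tails then reduce to

$$
-\frac{q^2}{4\pi}\,\frac{5}{\mu^6L^7}\qquad\text{and}\qquad-\frac{q^2}{4\pi}\,\frac{5\sin^2\theta}{2\mu^4L^5}.
\tag{2.37}
$$

We end with the axion-like limit, in which only the longitudinal part of $B_\mu$ interacts. Letting $m_B\to0$ at fixed $\mu$ in (2.22) gives $\mathcal P\to0$ and, for a unit charge,

$$
f=\frac1{\mathbf k^2+m_\gamma^2+4\mu^2k_z^2/\mathbf k^2}.
\tag{2.38}
$$

This is the anisotropic tree-level kernel of Ref. [2] for a massless axion, with a photon mass added. It is discontinuous at $\mathbf k=0$, so its transform cannot decay exponentially. The isotropic Yukawa potential with squared mass $m_\gamma^2+4\mu^2$, given for the axion-like model in Refs. [5,6], corresponds to replacing $k_z^2/\mathbf k^2$ by 1. That replacement is exact for charged planes normal to the field, which is the capacitor geometry of Ref. [3], but not for point charges.

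## III. FINAL REMARKS

We have confirmed the absence of confinement found in Refs. [5,6] and extended it to arbitrary masses and field strengths. The upper limit on the field imposed there signals no instability. The two-Yukawa potential, however, does not hold at long distances in a uniform field. In the axially symmetric background it is replaced by the exact expression (2.23), with the tails (2.35) and (2.36).

The result has a simple interpretation. For slowly varying fields, Eq. (2.6) describes a medium with squared screening mass $m_\gamma^2+2\mu^2$ and permittivity $1+\kappa^2\bar{\mathbf A}^2/m_B^2$ in the directions normal to $\bar{\mathbf A}$. Beyond $r\sim1/\mu$ the local screening length grows in proportion to $r$, which turns an exponential into a power. This is the region where $\kappa^2\bar{\mathbf A}^2$ can no longer be neglected against $m_B^2$. The tail should therefore be visible only in a magnet of radius $R\gg1/\mu$. In a finite magnet, (2.9) eventually restores exponential decay, with guaranteed rate $m_*\simeq2m_\gamma/(\mu R)$ at large $R$.

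Our results hold at tree level and to order $q^2$. The explicit tails assume that one charge lies on the axis, and the proof does not cover separations exactly perpendicular to the field. For other positions and other linear potentials we have shown only that exponential screening fails, under the condition $m_B^2>m_\gamma^2+3\kappa H$. We have also taken (2.1) to be valid at large $\bar{\mathbf A}$. If the photon mass comes from a Higgs field, vortices can limit the growth of $\bar{\mathbf A}$ [15], and that case requires a separate analysis.
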